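\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[hmargin=1in, vmargin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\Spanp}{\operatorname{Span}_+}
\newcommand{\pos}{\Phi^+}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{Atheorem}{Theorem A}
\newtheorem*{Btheorem}{Theorem B}
\newtheorem*{Ctheorem}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof that affine extended weak order is a lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

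\begin{document}

\begin{abstract}
The biclosed sets of positive roots of a Coxeter group, ordered by containment, form its extended weak order. Dyer conjectured that this poset is a complete lattice. Barkley and Speyer proved the conjecture in affine type by reducing it to a separation property of six root systems of rank $3$.

We give a short, elementary proof which is the same in every affine type. We color the roots black or white, one at a time, subject to two local rules, and we check that the rules never demand both colors for one root. The argument uses no rank $3$ subsystems, no folding, and no classification of biclosed sets. It also yields the closure formula for joins, the extension of biclosed sets from order ideals, and Dyer's Conjecture~A in affine type.
\end{abstract}

\maketitle

\section{Introduction}

An element of a Coxeter group $W$ is determined by its inversion set, a finite subset of the positive roots $\pos$, and the weak order compares elements by containment of these sets. For finite $W$ this order is a lattice \cite[Section 3.2]{BB}. For infinite $W$, two elements may have no common upper bound. Dyer proposed to supply the missing joins by admitting infinite sets which look like inversion sets in every plane.

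Call a subset of $\pos$ \newword{closed} if it contains each root in the nonnegative span of any two of its elements, and \newword{biclosed} if its complement is closed as well. The finite biclosed sets are the inversion sets \cite[Lemma 4.1]{Dyer}, and the containment order on all biclosed sets is the \newword{extended weak order} of $W$.

\begin{conjecture}[{Dyer \cite[Section 2.5]{Dyer}}]\label{conj:Dyer}
For every Coxeter group, the biclosed sets form a complete lattice.
\end{conjecture}

The purpose of this paper is to give a short proof of the following theorem of Barkley and Speyer \cite[Theorem A]{BS}.

\begin{Atheorem}
If $W$ is an affine Coxeter group, then its extended weak order is a complete lattice.
\end{Atheorem}

Earlier, Wang \cite{Wang} had treated the affine groups of rank $3$, and Barkley and Speyer \cite{BSclass} had treated types $\tA$ and $\tC$. More recently, Conjecture~\ref{conj:Dyer} was proved for all groups of rank $3$ \cite{Rank3}, and Gao, Peng and Xu \cite{GPX} studied joins which lie below an inversion set. To our knowledge, the only previous proof of Theorem~A in all types is the one in \cite{BS}.

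That proof has two parts. The first builds a join recursively, deciding on one root at a time. The second justifies the recursion by showing that, in rank $3$, a biclosed subset of an order ideal of the root poset can be cut out by a hyperplane. For this, the regions of arrangements of types $A_3$ and $\tA_2$ are examined directly. Types $B_3$, $C_3$, $\tC_2$ and $\tG_2$ are then reached by folding, with the help of the classification of biclosed sets in \cite{BSclass}.

We keep the recursion of \cite[Theorem 3.1]{BS}, and the deduction of the lattice property from it in \cite[Theorem 4.1]{BS}, but we dispense with the second part. We regard a set $B \subseteq \pos$ as a black and white coloring of all the roots, in which opposite roots have opposite colors. Then $B$ is biclosed as soon as two rules hold: no three roots of one color sum to zero, and the color changes at most once along each progression $\beta + \ZZ\delta$, where $\delta$ is the primitive imaginary root. When the recursion reaches a new root, either rule may force its color. The key point, Lemma~\ref{lem:NoConflict}, is that a root is never forced to take both colors. Its proof takes two paragraphs.

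Several ingredients are standard. Extending a biclosed set to the negative roots is a familiar device; see \cite{BT}, for example. The inner product arguments in Case 2 of Lemma~\ref{lem:Local} and at the start of Lemma~\ref{lem:NoConflict} are classical for finite root systems; compare \cite[Chapter VI, \S 1]{Bourbaki} and \cite{Papi}. The progressions $\beta+\ZZ\delta$ play a central role in \cite{CP,Ito,BSclass}. What we believe to be new is the direct treatment of these progressions in Lemma~\ref{lem:NoConflict}, which makes the analysis of rank $3$ unnecessary.

With little more work, the same lemmas give two further results from \cite[Section 4]{BS}. The second is the affine case of Dyer's Conjecture~A; as reported in \cite{BS}, it was first obtained by Dyer in unpublished work.

\begin{Btheorem}
Let $\Phi$ be an untwisted affine root system, let $I \subseteq \pos$ be an order ideal, and let $C$ be biclosed in $I$. Then the closure of $C$ in $\pos$ is the smallest biclosed set whose intersection with $I$ is $C$.
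\end{Btheorem}

\begin{Ctheorem}
Let $\Phi$ be an untwisted affine root system. For each maximal chain of biclosed sets, there is exactly one total order on $\pos$ whose initial sections are the members of that chain.
\end{Ctheorem}

Section~\ref{sec:prelim} fixes notation. The proof of Theorem~A occupies Sections~\ref{sec:colorings} through~\ref{sec:conclusion}. Theorems~B and~C are proved in Section~\ref{sec:ideals}, which is not needed for Theorem~A.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notions of closure}
We write $\Spanp$ for nonnegative span. Let $B \subseteq X \subseteq \pos$. The set $B$ is \newword{closed in $X$} if $\Spanp(\alpha,\beta) \cap X \subseteq B$ for all $\alpha, \beta \in B$. It is \newword{coclosed in $X$} if $X \setminus B$ is closed in $X$, and \newword{biclosed in $X$} if both conditions hold. When $X$ is not mentioned, it is $\pos$. An intersection of closed sets is closed, so each $U \subseteq \pos$ lies in a smallest closed set $\overline{U}$, its \newword{closure}.

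\subsection{Affine root systems}
Let $\Phi_0$ be an irreducible, reduced, crystallographic root system spanning a Euclidean space $V_0$, with base $\Pi_0$ and highest root $\theta$. Put $V = V_0 \oplus \RR\delta$, and extend the inner product so that $(\delta, V) = 0$. The associated \newword{untwisted affine root system} is
\[ \Phi = \Phi_0 + \ZZ\delta, \qquad \text{with base} \quad \Pi = \Pi_0 \cup \{ \delta - \theta \}; \]
see \cite[Chapter 6]{Kac}. Multiples of $\delta$ do not count as roots, so $(\beta,\beta)>0$ for every root $\beta$. The set $\Pi$ is a basis of $V$, and each root is an integer combination of $\Pi$ whose coefficients are all nonnegative or all nonpositive. The sum of these coefficients is its \newword{height}. There are finitely many roots of each height.

If two distinct roots of $\Phi_0$ have positive inner product, then their difference is a root \cite[Lemma 9.4]{Humphreys}. Consequently:
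\begin{equation}\label{eq:acute}
\text{if $\alpha, \beta \in \Phi$ and $(\alpha,\beta)>0$, then $\alpha - \beta \in \Phi \cup \ZZ\delta$.}
\end{equation}
Until the proof of Theorem~A at the end of Section~\ref{sec:conclusion}, and again in Section~\ref{sec:ideals}, $\Phi$ denotes a root system of this form.

\subsection{Root posets}
For $x, y \in V$, write $x \preceq y$ if $y - x \in \Spanp \Pi$. The words ``above'', ``below'' and ``between'' refer to this order. We have $\delta \succ 0$, so the \newword{string} $\beta + \ZZ\delta$ of a root $\beta$ is totally ordered. Since $\beta - k\delta$ is a root, it is either positive or negative. Thus \emph{every root is comparable with every integer multiple of $\delta$}.

An \newword{order ideal} is a set $I \subseteq \pos$ which contains every positive root lying below one of its elements. We write $\pm I$ for $I \cup (-I)$. Then
\begin{equation}\label{eq:convex}
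\text{a root lying between two roots of $\pm I$ belongs to $\pm I$.}
\end{equation}
Indeed, after negating we may assume that the root is positive, and then it lies below an element of $I$.

\section{Consistent colorings}\label{sec:colorings}

Let $I$ be an order ideal. A \newword{coloring} of $\pm I$ makes each of its roots black or white, with $\beta$ and $-\beta$ always of opposite colors. It is determined by its set of black positive roots. We call it \newword{consistent} if it obeys two rules:
\begin{itemize}
\item[(C1)] No three roots of the same color sum to zero. Equivalently, if $\alpha$, $\beta$ and $\alpha+\beta$ lie in $\pm I$, and $\alpha$ and $\beta$ have the same color, then $\alpha+\beta$ has that color too.
\item[(C2)] Along the part of any string which lies in $\pm I$, the color changes at most once.
\end{itemize}
Both rules are symmetric in the two colors. A violation of either rule involves three roots, and negating these roots gives another violation.

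\begin{lemma}\label{lem:Local}
In a consistent coloring of $\Phi$, the black positive roots form a biclosed set.
\end{lemma}

\begin{proof}
Otherwise, there are positive roots $\alpha$ and $\beta$ of one color, say black, and a white root $\gamma \in \Spanp(\alpha,\beta)$. The black roots $\alpha$, $\beta$, $-\gamma$ span a plane $P$. Since roots lie in the lattice $\ZZ\Pi$, these three satisfy a linear relation with positive integer coefficients.

\textbf{Case 1: $\delta \in P$.} The roots in $P$ form two opposite strings. Reducing the relation modulo $\delta$ shows that our three roots do not all lie in one string. So we may write the relation as $a\mu + b\nu + c\rho = 0$, where $\mu$, $\nu$ and $-\rho$ lie in one string and $c = a+b$. Then the white root $-\rho$ lies between the black roots $\mu$ and $\nu$, contrary to (C2).

\textbf{Case 2: $\delta \notin P$.} Choose a shortest nonempty list $\beta_1, \dots, \beta_n$ of black roots in $P$, with repetitions allowed, whose sum is zero. Since $(\beta_1,\beta_1)>0$, we have $(\beta_1,\beta_j)<0$ for some $j \neq 1$. The vector $\beta_1+\beta_j$ is nonzero, because opposite roots have opposite colors, and it lies in $P$, so it is not a multiple of $\delta$. It is therefore a root by \eqref{eq:acute}, and it is black by (C1). Replacing $\beta_1$ and $\beta_j$ by their sum shortens the list, a contradiction.
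\end{proof}

\section{Extending a coloring by one root}\label{sec:extend}

Throughout this section, fix a finite order ideal $I$, a consistent coloring of $\pm I$, and a minimal element $\gamma$ of $\pos \setminus I$. Thus $I$ contains every positive root strictly below $\gamma$, and no root of $\pm I$ lies above $\gamma$. In particular,
\begin{equation}\label{eq:window}
\text{if $\gamma \succ \delta$, then every root $\mu$ with $-\delta \prec \mu \prec \gamma$ belongs to $\pm I$.}
\end{equation}

We say that $\gamma$ is \newword{forced to be black} if at least one of the following holds:
\begin{itemize}
\item[(F1)] $\gamma = \alpha + \beta$ for two black roots $\alpha, \beta \in I$.
\item[(F2)] For some integer $m$, both $\gamma - \delta$ and $m\delta - \gamma$ are black roots in $I$.
\end{itemize}
We define \newword{forced to be white} in the same way. In (F2), the two roots sum to $(m-1)\delta$, so $m \geq 2$, and $\gamma = (\gamma - \delta) + \delta$ is in their nonnegative span. Hence, in either case,
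\begin{equation}\label{eq:span}
\text{if $\gamma$ is forced to have a color, it lies in $\Spanp$ of two roots of $I$ of that color.}
\end{equation}

\begin{lemma}\label{lem:OneStep}
If $\gamma$ is not forced to be white, then making $\gamma$ black and $-\gamma$ white gives a consistent coloring of $\pm(I \cup \{\gamma\})$. The same holds with the colors exchanged.
\end{lemma}

\begin{proof}
Any violation must involve $\gamma$ or $-\gamma$, and by negating it we may choose which.

Suppose that (C1) fails, so that $\gamma = \alpha+\beta$ with $\alpha$ and $\beta$ white. Neither $0$ nor $2\gamma$ is a root, so $\alpha, \beta \in \pm I$. If one of them were negative, the other would lie above $\gamma$. So both are in $I$, and $\gamma$ is forced to be white by (F1).

Suppose that (C2) fails. Then the string of $\gamma$ contains roots $\mu \prec \nu \prec \gamma$ with $\mu \in \pm I$ black and $\nu \in \pm I$ white. We have $\gamma \succ \delta$, since otherwise $-\mu \succeq 2\delta - \gamma \succ \gamma$. By \eqref{eq:window}, the root $\gamma - \delta$ is in $I$, and the lowest root $\gamma - m\delta$ of this string in $\pm I$ is negative. By (C2) for $\pm I$, the former is white and the latter is black. So $\gamma$ is forced to be white by (F2).
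\end{proof}

We now come to the key lemma.

\begin{lemma}\label{lem:NoConflict}
The root $\gamma$ is not forced to be both black and white.
\end{lemma}

\begin{proof}
Suppose that it is. Since $\gamma-\delta$ has only one color, at least one of the two colors is forced by (F1). So we may assume that $\gamma = \alpha+\beta$ with $\alpha, \beta \in I$ black.

\textbf{Case 1: $\gamma = \alpha' + \beta'$ with $\alpha', \beta' \in I$ white.} Since $(\alpha+\beta, \alpha'+\beta') = (\gamma,\gamma) > 0$, we may name the roots so that $(\alpha,\alpha')>0$. By \eqref{eq:acute}, the nonzero vector
\[ \varepsilon = \alpha - \alpha' = \beta' - \beta \]
is a root or a multiple of $\delta$. Exchanging the two decompositions and the two colors if necessary, we may assume that $\varepsilon \succ 0$. If $\varepsilon$ is a root, then it is in $I$, as $\varepsilon \prec \alpha$. But it is a sum of the black roots $\alpha$ and $-\alpha'$, and also of the white roots $\beta'$ and $-\beta$, contrary to (C1). So $\varepsilon$ is a positive multiple of $\delta$, and $\gamma \succ \alpha \succ \delta$. By \eqref{eq:window}, the roots $\beta-\delta$, $\alpha'-\delta$ and $\gamma-\delta$ lie in $\pm I$. Applying (C2) to
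\[ \beta - \delta \prec \beta \prec \beta' \qquad \text{and} \qquad \alpha' - \delta \prec \alpha' \prec \alpha, \]
we see that $\beta - \delta$ is black and $\alpha' - \delta$ is white. Now
\[ \gamma - \delta = \alpha + (\beta - \delta) = (\alpha' - \delta) + \beta' \]
is a sum of two black roots and also of two white roots, contrary to (C1).

\textbf{Case 2: $\gamma - \delta$ and $m\delta - \gamma$ are white roots in $I$.} Here $\delta \prec \gamma \prec m\delta$, so $\alpha-\delta$ and $\beta-\delta$ lie in $\pm I$ by \eqref{eq:window}. Both are white, by (C1) applied to the white root
\[ \gamma - \delta = (\alpha - \delta) + \beta = \alpha + (\beta - \delta). \]
By (C2), every root of $\pm I$ of the form $\alpha - i\delta$ or $\beta - i\delta$ with $i \geq 1$ is therefore white. Since $\alpha+\beta \prec m\delta \preceq 2(m-1)\delta$, the roots $\alpha$ and $\beta$ do not both lie above $(m-1)\delta$; say $\beta \prec (m-1)\delta$. Choose $j$ with $1 \leq j \leq m-1$ and $-\delta \prec \beta - j\delta \prec 0$, and write
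\[ \gamma - m\delta = \bigl(\alpha - (m-j)\delta\bigr) + (\beta - j\delta). \]
The second summand is in $\pm I$ by \eqref{eq:window}. The first lies between $\gamma - m\delta$ and $\alpha$, so it is in $\pm I$ by \eqref{eq:convex}. Thus both summands are white. But $\gamma - m\delta$ is black, contrary to (C1).
\end{proof}

\section{Conclusion of the proof}\label{sec:conclusion}

\begin{theorem}\label{thm:Closure}
If $U \subseteq \pos$ is coclosed, then $\overline{U}$ is biclosed.
\end{theorem}

\begin{proof}
List the positive roots in order of weakly increasing height. The roots listed before a given root $\gamma$ form a finite order ideal $I$, and $\gamma$ is minimal in $\pos \setminus I$. We color the roots in this order. Given a consistent coloring of $\pm I$, we make $\gamma$ black if $\gamma \in U$ or $\gamma$ is forced to be black, and we make it white otherwise. In particular, no white positive root lies in $U$.

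By Lemma~\ref{lem:OneStep}, the coloring stays consistent provided that $\gamma$ was not forced to have the color which it did not receive. This is clear if $\gamma$ was made white. If $\gamma$ was forced to be black, it follows from Lemma~\ref{lem:NoConflict}. If $\gamma \in U$, it follows from \eqref{eq:span}, because $\pos \setminus U$ is closed and contains the white roots of $I$.

We obtain a consistent coloring of $\Phi$. Its set $B$ of black positive roots contains $U$, and is biclosed by Lemma~\ref{lem:Local}, so $\overline{U} \subseteq B$. Conversely, \eqref{eq:span} shows by induction that each root of $B$ lies in $\overline{U}$. Hence $\overline{U} = B$.
\end{proof}

\begin{theorem}\label{thm:Lattice}
The biclosed subsets of $\pos$ form a complete lattice. The join and meet of a family $\cB$ of biclosed sets are
\[ \bigvee \cB = \overline{\bigcup_{B \in \cB} B} \qquad \text{and} \qquad \bigwedge \cB = \pos \setminus \overline{\bigcup_{B \in \cB} (\pos \setminus B)}. \]
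\end{theorem}

\begin{proof}
The union $U$ of the family is coclosed, since its complement is an intersection of closed sets. So $\overline{U}$ is biclosed by Theorem~\ref{thm:Closure}. Any biclosed upper bound for $\cB$ is a closed set containing $U$, and hence contains $\overline{U}$. This gives the join. Complementation reverses the order on biclosed sets, which gives the meet.
\end{proof}

\begin{proof}[Proof of Theorem A]
Rescaling roots by positive numbers does not affect which sets are closed. Up to such a rescaling, the root system of an irreducible affine Coxeter group, twisted or not, is an untwisted affine root system. So Theorem~\ref{thm:Lattice} settles the irreducible case.

In general, $W$ is a product of irreducible affine groups and possibly some finite ones. The nonnegative span of two roots from different factors contains no third root, so the extended weak order of $W$ is the product of those of its factors. For a finite factor this is the weak order \cite[Lemma 4.1]{Dyer}, which is a finite lattice \cite[Section 3.2]{BB}. A product of complete lattices is a complete lattice.
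\end{proof}

\section{Order ideals and Dyer's Conjecture A}\label{sec:ideals}

To prove Theorems~B and~C, we start the recursion from a coloring which is already given on an order ideal. We first need a converse to Lemma~\ref{lem:Local}.

\begin{lemma}\label{lem:Converse}
Let $C$ be biclosed in an order ideal $I$. The coloring of $\pm I$ whose black positive roots are the elements of $C$ is consistent.
\end{lemma}

\begin{proof}
After negation if necessary, a violation of (C1) gives roots $\alpha, \beta \in I$ of one color with $\alpha+\beta \in I$ of the other. A violation of (C2) gives roots $\mu \prec \nu \prec \rho$ of alternating colors in one string, and we may assume that $\nu \succ 0$. If $\mu \succ 0$, then $\nu \in \Spanp(\mu,\rho)$. If $\mu \prec 0$, then $\rho \in \Spanp(\nu,-\mu)$, since $\rho-\nu$ and $\nu-\mu$ are positive multiples of $\delta$. In every case, a root of $I$ lies in the nonnegative span of two roots of $I$ of the other color, which is impossible.
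\end{proof}

\begin{prop}\label{prop:Extend}
Let $J$ be a finite order ideal, and let $C$ be the set of black positive roots in a consistent coloring of $\pm J$. Let $U$ be coclosed in $\pos$, with $U \cap J \subseteq C$. Then $\overline{U \cup C}$ is biclosed, and its intersection with $J$ is $C$.
\end{prop}

\begin{proof}
Begin with the given coloring, and color the roots of $\pos \setminus J$ in order of height by the rule in the proof of Theorem~\ref{thm:Closure}. At each stage, the colored positive roots form a finite order ideal and the white ones lie outside $U$. So that proof applies unchanged, and shows that the final set of black positive roots is biclosed and equals $\overline{U \cup C}$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Each positive root lies below some $k\delta$, and hence below all but finitely many positive roots. So an infinite order ideal is all of $\pos$, and there is nothing to prove. For finite $I$, apply Lemma~\ref{lem:Converse}, and then Proposition~\ref{prop:Extend} with $J = I$ and $U = \emptyset$. Any biclosed set containing $C$ contains $\overline{C}$.
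\end{proof}

The next lemma is the analogue of \cite[Lemma 3.5]{BS}.

\begin{lemma}\label{lem:Cover}
If $B_1 \subset B_2$ are biclosed and $|B_2 \setminus B_1| \geq 2$, then some biclosed set lies strictly between them.
\end{lemma}

\begin{proof}
List $\pos$ by height, and let $\alpha$ and $\gamma$ be the first and second roots of $B_2 \setminus B_1$. Let $I$ be the set of roots listed before $\gamma$, and put $J = I \cup \{\gamma\}$. By Lemma~\ref{lem:Converse}, the sets $B_1 \cap I$ and $B_2 \cap I$ give two consistent colorings of $\pm I$. They differ only at $\pm\alpha$.

Suppose that $\gamma$ is forced to be white in the first coloring and black in the second. By \eqref{eq:span}, $\gamma$ lies in the nonnegative span of two roots of $I \setminus B_1$. As $\gamma \in B_2$, they are not both outside $B_2$, so they are $\alpha$ and some $\beta \notin B_2$. Likewise $\gamma \in \Spanp(\alpha,\beta')$ for some $\beta' \in B_1$. The roots $\beta$ and $\beta'$ lie in the plane spanned by $\alpha$ and $\gamma$, on the same side of the line $\RR\alpha$. Hence $\beta \in \Spanp(\alpha,\beta')$ or $\beta' \in \Spanp(\alpha,\beta)$. The first is impossible because $B_2$ is closed, and the second because $B_1$ is coclosed.

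By Lemma~\ref{lem:OneStep}, one of the sets $(B_1 \cap I) \cup \{\gamma\}$ and $B_2 \cap I$ therefore gives a consistent coloring of $\pm J$. Call it $C$; then $B_1 \cap J \subsetneq C \subsetneq B_2 \cap J$. By Proposition~\ref{prop:Extend}, the set $\overline{B_1 \cup C}$ is biclosed and meets $J$ in $C$, so it lies strictly between $B_1$ and $B_2$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $\cC$ be a maximal chain. A union or intersection of members of $\cC$ is biclosed and comparable with every member, so it belongs to $\cC$. Thus, for each $\beta \in \pos$, there is a smallest member $B_\beta$ containing $\beta$ and a largest member not containing $\beta$. By maximality and Lemma~\ref{lem:Cover}, these differ only by $\beta$. So the sets $B_\beta$ are distinct, and their containment order defines a total order on $\pos$. Its initial sections are the unions of sets $B_\beta$, which are exactly the members of $\cC$. A total order is determined by its initial sections, which gives uniqueness.
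\end{proof}

\begin{remark}
If every clause involving $\delta$ is deleted, the same proofs give Theorem~\ref{thm:Lattice} and Theorems~B and~C for finite crystallographic root systems. The separation property of order ideals in \cite[Theorem B]{BS} can then be deduced afterwards. One extends a biclosed set from the ideal to $\pos$, and uses the known fact that biclosed subsets of $\pos$ are weakly separable in finite type and in affine type of rank $3$ \cite[Section 5]{BSclass}.
\end{remark}

\begin{remark}
Section~\ref{sec:extend} relies on the equality $\Phi + \delta = \Phi$, which fails for twisted affine root systems. This is harmless for Theorem~A, where we may rescale the roots. Rescaling changes the root poset, however, and Theorem~B is false in type $D_3^{(2)}$ by an example of Dyer recorded in \cite[Section 11]{BS}.
\end{remark}

\end{document}
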